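# Noncommutative Grassmannians without helices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efimov, Lunts and Orlov constructed the noncommutative Grassmannian NGr(m,V). They showed that its derived category, points and completed local rings are those of a moduli space of linear subspaces of $\mathbb P(V)$. We give a short proof of their theorem over any field. One elementary induction on Koszul complexes over a polynomial ring replaces the theory of helices, the Serre functor estimates and the DG construction of the universal family.

## 1. Introduction

### Definitions

Let $k$ be a field. Let $V$ be a vector space with basis $e_1,\dots,e_n$ and dual basis $x_1,\dots,x_n$, and let $S=\operatorname{Sym}V^*$. Fix $1\le m\le n-1$ and put
$$r=n-m,\qquad p=r+1.$$
The following definitions are from [ELO].

The $\mathbb Z$-algebra $\mathcal A=\mathcal A^{m,V}$ is a $k$-linear category with object set $\mathbb Z$. It is generated by arrows $i\to i+1$. If $p\nmid i$, these form the space $V^*$. If $p\mid i$, they form the space $\Lambda^rV$ and are written $y(\eta)$. The relations, imposed wherever they make sense, are
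$$x_ax_b=x_bx_a,\qquad \sum_a y(e_a\wedge\theta)\,x_a=0,\qquad \sum_a x_a\,y(e_a\wedge\theta)=0\qquad(\theta\in\Lambda^{r-1}V).\tag{1}$$

An *$\mathcal A$-module* is a contravariant linear functor from $\mathcal A$ to vector spaces. Write $P_j=\mathcal A(-,j)$, and write $k_j$ for the simple module at $j$. A module is *torsion* if it is a union of finite-dimensional submodules. The category of quasi-coherent sheaves on NGr(m,V) is the quotient $\operatorname{QMod}\mathcal A$ of the module category by the torsion modules. Let $\pi$ be the quotient functor. The objects $\pi P_j$ generate a thick subcategory $\operatorname{Perf}\subset D(\operatorname{QMod}\mathcal A)$.

Let $R$ be an associative $k$-algebra. An *$R$-point* is a covariant linear functor $F$ from $\mathcal A$ to flat right $R$-modules, together with an isomorphism $F(0)\cong R$, such that $\operatorname{Tor}^{\mathcal A}_*(T,F)=0$ for every torsion module $T$. Points are taken up to isomorphism.

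For a $k$-point $\xi$ given by $F$, one has $\xi_*k=\pi(F^*)$, where $F^*(i)=F(i)^*$. The *completed local ring* $\widehat{\mathcal O}_\xi$ pro-represents the functor
$$R\mapsto\{R\text{-points reducing to }\xi\}$$
on finite-dimensional local algebras with residue field $k$, not necessarily commutative.

On $\mathbb P(V)$ put $\mathcal E=\bigoplus_{i=-r}^0\mathcal O(i)$ and $B=\operatorname{End}\mathcal E$. Let $\mathcal T\subset D^b(\mathbb P(V))$ be generated by $\mathcal O(-r),\dots,\mathcal O$. Let $\operatorname{pr}$ be the right adjoint of its inclusion.

**Theorem** (Efimov–Lunts–Orlov).

**(A)** *For $*\in\{\emptyset,+,-,b\}$ there is an equivalence $D^*(\operatorname{QMod}\mathcal A)\simeq D^*(\operatorname{Mod}B)$. There is a fully faithful functor $\Phi:\operatorname{Perf}\to D^b(\mathbb P(V))$ with $\Phi(\pi P_i)=\mathcal O(i)$ for $-r\le i\le0$. Its image is $\mathcal T$, which is the double orthogonal of the sheaves $\mathcal O_{\mathbb P(W)}$ with $\dim W=m$.*

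**(B)** *The $k$-points $\xi_W$ correspond bijectively to the subspaces $W\subset V$ with $1\le\dim W\le m$. The object $(\xi_W)_*k$ is perfect, and $\Phi((\xi_W)_*k)\cong\operatorname{pr}(\mathcal O_{\mathbb P(W)})$. If $\dim W=m$, this is $\mathcal O_{\mathbb P(W)}$.*

**(C)** *Let $\dim W=m$. The DG algebra $\operatorname{REnd}(\mathcal O_{\mathbb P(W)})$ is formal and its cohomology is Koszul. If $\Sigma$ is the dual of the bar construction of its minimal model, then $\Sigma\to H^0\Sigma$ is a quasi-isomorphism and*
$$\widehat{\mathcal O}_{\xi_W}\cong(H^0\Sigma)^{\rm op}\cong H^0\Sigma .$$

In (A), orthogonality to the family is tested over $\bar k$. This is necessary already for $m=1$, where a non-rational closed point is orthogonal to all rational ones.

The theorem is the three-part statement in the introduction of [ELO], in the stronger form given there by Theorem 8.19, Corollary 8.22, Theorem 9.11, Proposition 10.2 and Theorem 10.3. We also reprove their derived equivalence for arbitrary geometric $\mathbb Z$-algebras (Theorem 8.14) and their result on morphisms from ordinary Grassmannians (Proposition 9.13). The general deformation theory in Parts 1 and 2 of [ELO] is neither used nor reproved.

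### Previous work

The only earlier proof of the whole theorem that I know is the one in [ELO]. It has three substantial steps.

1. The algebra $\mathcal A$ is identified with the algebra of a helix. Four results of Bondal and Polishchuk [BP] show that the helix is geometric, that its algebra is Koszul and Gorenstein, and that the algebra recovers the helix.
2. Points are constructed by proving Ext-vanishing along the whole helix. This uses t-structure estimates for the Serre functor of $\mathcal T$, with a further duality argument for one half of the helix.
3. A universal formal point is built from a Maurer–Cartan element over a dual bar construction. Its flatness and universality are then checked separately.

Kawamata computed the noncommutative deformation ring of the sheaf $\mathcal O_{\mathbb P(W)}$ by commuting linear forms [K1, §2]. He also glued a different noncommutative Grassmannian for $(m,n)=(2,4)$ [K2]. These results do not concern the points of $\mathcal A$. The tilting argument for categories of tails is standard; see [AZ], [BV, §4] and, in dimension two, [M].

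### What is new

We write down one explicit family of self-dual complexes and show that their exactness propagates from one period of $\mathcal A$ to the next (Lemmas 1 and 2). This replaces all three steps above.

- Applied to free $S$-modules, it shows that $\mathcal A$ is Koszul and Gorenstein.
- Applied to a truncation of $\operatorname{Sym}W^*$ and to its dual, it constructs the points.
- Combined with Nakayama's lemma, it describes all their deformations.

The method also gives the completed local rings at the points with $\dim W<m$, which [ELO] does not compute (Proposition 6).

Lemma 1 is a variant of the classical fact that high truncations of graded modules have linear resolutions, in its Bernstein–Gelfand–Gelfand form [EFS]. The commuting linear forms in Proposition 6 are as in [K1], and §5 is the standard tilting argument, written out in full. Two short arguments are kept from [ELO] and reproduced: the one attaching a subspace to a point, and the one proving formality.

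Besides textbook facts, the proof of the theorem uses three general results.

- Every complex in a Grothendieck category has a K-injective resolution [Se].
- An exact, coproduct-preserving functor on $D(\operatorname{Mod}B)$ is an equivalence if it sends $B$ to a compact generator and is bijective on $\operatorname{Hom}^*(B,B)$. The last condition alone gives full faithfulness on perfect complexes [Ke, §4.2].
- The Segre product of two Koszul algebras is Koszul [BF].

## 2. The complexes $K_i(F)$

A *representation* is a covariant linear functor on $\mathcal A$, or on its full subcategory on an interval. By (1), a representation on an interval $[tp+1,tp+p]$ is just a graded $S$-module $M=M_0\oplus\dots\oplus M_r$. We call it a *block*. Two such intervals are $[-r,0]$ and $[1,p]$.

For a graded $S$-module $M$ consider the Koszul differentials
$$\delta=\sum_a (e_a\wedge-)\otimes x_a\ \text{ on }\Lambda V\otimes M,\qquad \partial=\sum_a\iota_a\otimes x_a\ \text{ on }\Lambda V^*\otimes M,$$
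where $\iota_a$ is the transpose of $e_a\wedge-$. The second complex computes $\operatorname{Tor}^S(M,k)$. The isomorphisms $\Lambda^sV\cong\Lambda^{n-s}V^*$ identify the two complexes up to signs.

Let $F$ be a representation and let $i\in\mathbb Z$. Let $N$ be the block of $F$ containing $i$, with $F(i)=N_j$. Let $M$ be the preceding block, so that $F(i-p)=M_j$. Define $K_i(F)$ to be
$$0\to M_j\xrightarrow{\delta}V\otimes M_{j+1}\xrightarrow{\delta}\cdots\xrightarrow{\delta}\Lambda^{r-j}V\otimes M_r\xrightarrow{\,y_j\,}\Lambda^jV^*\otimes N_0\xrightarrow{\partial}\cdots\xrightarrow{\partial}N_j\to0,\tag{2}$$
where
$$y_j(\alpha\otimes u)(\beta)=y(\beta\wedge\alpha)u\qquad(\beta\in\Lambda^jV).$$
The second and third relations in (1) give $y_j\delta=0$ and $\partial y_j=0$, so this is a complex. Call $F$ *exact* if all $K_i(F)$ are exact. Two properties can be read off from (2).

**Duality.** By the symmetry of (1), the map $i\mapsto1-i$ extends to an anti-automorphism of $\mathcal A$ preserving the labels of arrows. So $F^\vee(i)=F(1-i)^*$ is again a representation. Transposition interchanges $\delta$ with $\partial$, and $y_j$ with $\pm y_{r-j}$. Hence
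$$K_i(F)^*\cong K_{p+1-i}(F^\vee).\tag{3}$$

**The two ends.** The last three terms of (2) are
$$(\text{relations})\otimes F(i-2)\to(\text{arrows})\otimes F(i-1)\to F(i)\to0.\tag{4}$$
Starting from a block, define $F(i)$ successively, for $i$ to its right, as the cokernel that makes (4) exact. We call the result the *free extension* of the block. It commutes with base change.

Similarly, (2) begins with
$$0\to F(i-p)\to(\text{arrows})^*\otimes F(i-p+1)\to(\text{relations})^*\otimes F(i-p+2).$$
Taking cokernels to the right and kernels to the left, we obtain:

> **(U)** An exact representation is determined, up to unique isomorphism, by its restriction to $\{-1,0\}$.

## 3. The induction

For a finite-dimensional block $M$ and $0\le j\le r$, put
$$Z_j=\operatorname{coker}\bigl(\delta:\Lambda^{r-j-1}V\otimes M_{r-1}\to\Lambda^{r-j}V\otimes M_r\bigr).$$
Exterior multiplication by $e_a$ anticommutes with $\delta$, so it induces $e_a:Z_j\to Z_{j-1}$. Put $\delta'=\sum_a x_a\otimes e_a$. Call $M$ **good** if the following sequences are exact:
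$$0\to M_j\to V\otimes M_{j+1}\to\cdots\to\Lambda^{r-j}V\otimes M_r\to Z_j\to0\qquad(0\le j\le r),\tag{a}$$
$$0\to S\otimes Z_r\xrightarrow{\delta'}\cdots\xrightarrow{\delta'}S\otimes Z_1\xrightarrow{\delta'}S\otimes Z_0.\tag{b}$$

**Lemma 1.** *Let $N$ be a finitely generated graded $S$-module whose minimal free resolution has all its generators in degrees $0,\dots,n-1$. Then the block $N_{\le r}=N/N_{>r}$ is good.*

*Proof.* The complex
$$L_j:\quad0\to N_j\to V\otimes N_{j+1}\to\cdots\to\Lambda^nV\otimes N_{j+n}\to0$$
computes $\operatorname{Tor}^S(N,k)$ in internal degree $j+n$. It is therefore exact for all $j\ge0$. This proves (a). It also shows that $\delta$ identifies $Z_j$ with
$$Z'_j=\ker\bigl(\delta\text{ on }\Lambda^{r+1-j}V\otimes N_{r+1}\bigr),$$
compatibly with the $e_a$ up to sign, and that $Z'_{r+1}=0$.

For (b), consider $S\otimes\Lambda V\otimes N_{>r}$, graded by exterior degree, with differential $D=\delta'+\delta$. The substitution $x_a\otimes1\mapsto x_a\otimes1+1\otimes x_a$ defines an automorphism of $S\otimes N_{>r}$ that transforms $\delta'$ into $D$. So this complex is isomorphic to a sum of copies of the Koszul complex $(S\otimes\Lambda V,\delta')$. In particular it is exact in degrees less than $n$.

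Let $1\le j\le r$, and let $z\in S\otimes Z'_j$ satisfy $\delta'z=0$. Then $Dz=0$, and $z$ has exterior degree $r+1-j<n$. Hence $z=Dw$ with
$$w=w_{r+1}+\dots+w_b,\qquad w_c\in S\otimes\Lambda^{r-j}V\otimes N_c.$$
Comparing components in $N_{b+1}$ gives $\delta w_b=0$. If $b>r+1$, exactness of $L_{b-r+j}$ gives $w_b=\delta v$ with $v\in S\otimes\Lambda^{r-j-1}V\otimes N_{b-1}$. Replacing $w$ by $w-Dv$ then lowers $b$.

So we may take $b=r+1$. Then $w\in S\otimes Z'_{j+1}$ and $z=\delta'w$. ∎

**Lemma 2.** *Let $F$ be the free extension of a good block $M$. Then $K_i(F)$ is exact for every $i$ to the right of that block.*

*Proof.* Place $Z_j$ in degree $j$ and put
$$N=\operatorname{coker}(S\otimes Z_1\to S\otimes Z_0).$$
By (b), $S\otimes Z_\bullet$ is the minimal free resolution of $N$. Thus $\operatorname{Tor}_j^S(N,k)\cong Z_j$, concentrated in degree $j$. Since $r<n$, Lemma 1 shows that $N_{\le r}$ is good.

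Let $y:\Lambda^rV\otimes M_r\to Z_0=N_0$ be the projection. The second relation in (1) holds by the definition of $Z_0$, and the third by the definition of $N_1$. So $(M,y,N_{\le r})$ is a representation on two consecutive blocks. We claim that its complexes (2) are exact.

By (a), the left half of (2) is a resolution of $Z_j$. The right half is the degree $j$ part of the Koszul complex of $N$. It is therefore exact except at $\Lambda^jV^*\otimes N_0$, where $\ker\partial$ has dimension $\dim Z_j$. So it suffices to show that the map induced by $y_j$,
$$Z_j\to\operatorname{Hom}(\Lambda^jV,Z_0),\qquad z\mapsto(\beta\mapsto\beta z),$$
is injective.

Let $j\ge1$ and $0\ne z\in Z_j$. The element $1\otimes z$ is not a boundary in (b), for degree reasons. Hence it is not a cycle, and $e_az\ne0$ for some $a$. Repeating this $j$ times gives $\beta$ with $\beta z\ne0$. This proves the claim.

In particular the sequences (4) are exact, so $N_{\le r}$ is the next block of $F$. Since this block is good, the lemma follows by induction. ∎

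**Corollary 3.** *The algebra $\mathcal A$ has the following properties.*

**(R1)** *Each $k_i$ has a resolution $K_i=(0\to P_{i-p}\to\cdots\to P_i)$ whose $s$-th term is a finite sum of copies of $P_{i-s}$.*

**(R2)** *$\operatorname{Ext}^*(k_i,P_j)=0$ unless $i=j+p$.*

*Moreover, $K_i\otimes_{\mathcal A}F=K_i(F)$ for every representation $F$.*

*Proof.* Define $K_i$ by applying (2) to the functor $j\mapsto P_j$. The last assertion is then clear. The value of $K_i$ at $l$ is $K_i(Q_l)$, where $Q_l=\mathcal A(l,-)$.

The block of $Q_l$ containing $l$ is $S(-c)_{\le r}$ for some $0\le c\le r$. It is good by Lemma 1. To its left $Q_l$ vanishes. To its right $Q_l$ is the free extension, because $\mathcal A$ is defined by the quadratic relations (1). There are three cases.

- If $i$ is to the left of this block, then $K_i(Q_l)=0$.
- If $i$ is to its right, then $K_i(Q_l)$ is exact by Lemma 2.
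- If $i$ is in the block, then $K_i(Q_l)$ is a graded piece of the Koszul complex of $S(-c)$. It is exact unless $i=l$, when it is $k$ in the last position.

This proves (R1). Next, $P_j^*\cong Q_{1-j}^\vee$, so (3) gives
$$\operatorname{Hom}(K_i,P_j)\cong K_i(P_j^*)^*\cong K_{p+1-i}(Q_{1-j}).$$
This is exact unless $p+1-i=1-j$, which proves (R2). ∎

## 4. Points and their local rings

Every torsion module is a filtered union of finite iterated extensions of the $k_i$. By Corollary 3, **an $R$-point is therefore an exact representation in flat right $R$-modules, with $F(0)=R$.**

Let $W\subset V$ have dimension $d$. Choose the basis so that $W=\langle e_1,\dots,e_d\rangle$. Let $G_W$ be the block on $[-r,0]$ defined by
$$G_W^\vee=(\operatorname{Sym}W^*)_{\le r},\qquad\text{so that}\qquad G_W(-s)=(\operatorname{Sym}^sW^*)^*.$$

**Lemma 4.** *If $1\le d\le m$, both $G_W^\vee$ and $G_W$ are good.*

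*Proof.* The $S$-module $\operatorname{Sym}W^*$ is resolved by the Koszul complex on $x_{d+1},\dots,x_n$. Its generators lie in degrees $0,\dots,n-d$. Since $d\ge1$, Lemma 1 shows that $G_W^\vee$ is good.

The same resolution gives $\operatorname{Tor}_s^S(\operatorname{Sym}W^*,k)=\Lambda^s(V/W)^*$, in degree $s$. So the sequence
$$0\to\Lambda^s(V/W)^*\to\Lambda^sV^*\to\Lambda^{s-1}V^*\otimes W^*\to\cdots\to\operatorname{Sym}^sW^*\to0$$
is exact. For $s=r-j$, its dual is (a) for $G_W$, with $Z_j=\Lambda^{r-j}(V/W)$. Now (b) is the beginning
$$0\to S\to S\otimes V/W\to\cdots\to S\otimes\Lambda^r(V/W)$$
of the Koszul complex on $x_{d+1},\dots,x_n$. It is exact because $d\le m$ means $r\le n-d$. ∎

**Proposition 5.** *Let $R$ be a local $k$-algebra, not necessarily commutative, whose residue ring is a field $\kappa$. Let $G$ be a block on $[-r,0]$ of finitely generated free right $R$-modules. Suppose that $G\otimes_R\kappa\cong G_W$ for some $W\subset V\otimes\kappa$ with $1\le\dim W\le m$. Then $G$ extends to an exact representation in finitely generated free $R$-modules.*

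*Proof.* Suppose a complex $0\to C^0\to\cdots\to C^r$ of finitely generated free $R$-modules becomes exact over $\kappa$. Then it is exact, and its last map has free cokernel. Indeed, the first map is a split injection by Nakayama's lemma, and one divides by $C^0$ and repeats.

Let $F$ be the free extension of $G$ to $[-r,\infty)$. Its reduction is the free extension of $G_W$, to which Lemmas 2 and 4 apply. For $i=1,2,\dots$ in turn, apply the preceding remark to $K_i(F)$ without its last term. This shows that $F(i)$ is finitely generated and free, and that $K_i(F)$ is exact.

The same argument applies to $G^\vee$, with duals taken by $\operatorname{Hom}_R(-,R)$. Dualizing back and using (3), we extend $G$ to $(-\infty,0]$ with $K_i$ exact for all $i\le0$.

Each relation of $\mathcal A$ involves three consecutive integers, so it lies in one of the two half-lines. Hence the two extensions glue. ∎

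**The bijection in (B).** Taking $R=k$ in Proposition 5 gives a point $\xi_W$ whenever $1\le\dim W\le m$.

Conversely, let $F$ be a $k$-point. The first map of $K_{p-1}(F)$ embeds $F(-1)$ as a subspace $W$ of $V\otimes F(0)=V$. By (U), this subspace determines $F$. By (4),
$$F(1)=\Lambda^rV/(W\wedge\Lambda^{r-1}V)=\Lambda^r(V/W).$$
Exactness also gives a surjection $V^*\otimes F(-1)\to F(0)$ and an injection $F(0)\to\Lambda^rV^*\otimes F(1)$. So $F(-1)$ and $F(1)$ are nonzero, which means $1\le\dim W\le m$. ∎

**Proposition 6.** *Let $1\le d=\dim W\le m$. Take noncommuting variables $t_{ab}$ for $1\le b\le d<a\le n$. Put $\ell_a=\sum_bt_{ab}x_b$, with the $x_b$ central. If $r\ge2$, then*
$$\widehat{\mathcal O}_{\xi_W}\cong k\langle\!\langle t_{ab}\rangle\!\rangle\big/\bigl(\text{coefficients of }[\ell_a,\ell_{a'}]\bigr).\tag{5}$$
*Explicitly, the closed ideal is generated by the elements $[t_{ab},t_{a'b}]$ and $[t_{ab},t_{a'b'}]+[t_{ab'},t_{a'b}]$ with $a<a'$ and $b<b'$. If $r=1$, then $\widehat{\mathcal O}_{\xi_W}\cong k\langle\!\langle t_{ab}\rangle\!\rangle$. In particular, (5) always holds when $d=m$.*

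*Proof.* Let $(R,\mathfrak m)$ be finite-dimensional and local with residue field $k$. Flat $R$-modules are free. Restrict an $R$-point over $\xi_W$ to $[-r,0]$ and dualize. By (U) and Proposition 5, this identifies such points with isomorphism classes of blocks $M$ of free left $R$-modules, with $M_0=R$, that reduce to $k[x_1,\dots,x_d]_{\le r}$.

Given such an $M$, apply the monomials in $x_1,\dots,x_d$ to $1\in M_0$. By Nakayama's lemma we get an $R$-basis. So, canonically,
$$M=R[x_1,\dots,x_d]_{\le r}.$$
For $a>d$, the operator $x_a$ commutes with $R$ and with $x_1,\dots,x_d$, and it vanishes modulo $\mathfrak m$. It is therefore right multiplication by a unique linear form $\ell_a=\sum_b t_{ab}x_b$ with $t_{ab}\in\mathfrak m$.

The only remaining condition is that these operators commute with each other. For $r\ge2$ it says that $[\ell_a,\ell_{a'}]=0$. For $r=1$ it is empty. This description is natural in $R$, which gives the stated rings.

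If $r=1$ and $d=m$, there is only one index $a$, so (5) has no relations either. ∎

**Proof of (C).** Let $d=m$. Let $\mathcal K=\Lambda(V/W)^*\otimes S$ be the Koszul resolution of $\operatorname{Sym}W^*=k[x_1,\dots,x_m]$. Its sheafification involves only $\mathcal O(-r),\dots,\mathcal O$, and $\operatorname{Ext}^{>0}(\mathcal E,\mathcal E)=0$ because $r<n$. Hence $\operatorname{REnd}(\mathcal O_{\mathbb P(W)})$ is computed by the internal degree zero part $\operatorname{End}_S(\mathcal K)_0$.

Put
$$C=\bigoplus_s\Lambda^s(V/W)\otimes k[x_1,\dots,x_m]_s.$$
This algebra acts on $\mathcal K$ by contraction and multiplication, and the action supercommutes with the differential. We get a DG algebra map $C\to\operatorname{End}_S(\mathcal K)_0$. Its composite with the quasi-isomorphism
$$\operatorname{End}_S(\mathcal K)_0\to\operatorname{Hom}_S(\mathcal K,\operatorname{Sym}W^*)_0=C$$
is the identity up to signs. This proves formality.

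The algebra $C$ is the Segre product of an exterior algebra and a polynomial algebra, so it is Koszul. Thus its bar construction has cohomology only in total degree zero, and $\Sigma\to H^0\Sigma$ is a quasi-isomorphism.

By the definition of the bar differential, $H^0\Sigma$ is the completed tensor algebra on $(C^1)^*$ modulo the image of the dual multiplication $(C^2)^*\to(C^1)^*\otimes(C^1)^*$. Let $(t_{ab})$ be the basis dual to $(e_a\otimes x_b)$. The relations are the coefficients of
$$\Bigl(\sum_{a>m}e_a\otimes\ell_a\Bigr)^2=\sum_{m<a<a'}(e_a\wedge e_{a'})\otimes[\ell_a,\ell_{a'}].$$
So $H^0\Sigma$ is the algebra (5). Its relations are sums of commutators of generators, so it is isomorphic to its opposite. ∎

## 5. The derived category

In the next proposition, $\mathcal A$ may be any $\mathbb Z$-algebra satisfying (R1) and (R2), with $\dim\mathcal A(i,j)<\infty$, $\mathcal A(i,i)=k$, and $\mathcal A(i,j)=0$ for $i>j$. The geometric $\mathbb Z$-algebras of period $p$ in [BP] and [ELO] are the Koszul Gorenstein ones of dimension $p$, so they are all covered.

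**Proposition 7.** *Put $P=\bigoplus_{i=1-p}^0P_i$ and $B=\operatorname{End}P$. The functor*
$$\Psi=\pi(-\otimes^L_BP):D^*(\operatorname{Mod}B)\to D^*(\operatorname{QMod}\mathcal A)$$
*is an equivalence for $*\in\{\emptyset,+,-,b\}$. It takes $D^b(\operatorname{mod}B)$ onto $\operatorname{Perf}$. If a module $M$ satisfies $\operatorname{Ext}^*(k_a,M)=0$ for all $a\le0$, then $\Psi^{-1}(\pi M)\cong\operatorname{Hom}(P,M)$.*

*Proof.* By (R1), every finite-dimensional module has a resolution of length at most $p$ by finitely generated projectives. In particular it is finitely presented, so torsion modules are closed under extensions and form a localizing subcategory. Hence $\operatorname{QMod}\mathcal A$ is a Grothendieck category, and the exact functor $\pi$ has a right adjoint $\omega$ with $\pi\omega\cong\mathrm{id}$.

Fix $i$, and let $J_l\subset P_i$ be the part supported in $(-\infty,l]$. The quotient $P_i/J_l$ is finite-dimensional. We claim that, for every complex $M$, the natural map
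$$\varinjlim_{l\to-\infty}\operatorname{Hom}^*_{D(\mathcal A)}(J_l,M)\longrightarrow\operatorname{Hom}^*(\pi P_i,\pi M)\tag{6}$$
is bijective.

The left side vanishes for $M=k_a$, because $J_l$ has a resolution by sums of $P_b$ with $b\le l$. Each $J_l$ is perfect, so the left side vanishes on all torsion modules. The $J_l$ have projective dimension at most $p$, so by truncation it vanishes on all complexes with torsion cohomology. The right side vanishes on these too.

Choose a K-injective resolution $\pi M\to I$. The adjoint map $M\to\omega I$ has a cone with torsion cohomology, so we may assume $M=\omega I$. This complex is K-injective because $\pi$ is exact. Adjunction now identifies each term on the left of (6) with the right side. This proves the claim.

Every complex in $\operatorname{QMod}\mathcal A$ has the form $\pi M$, and the left side of (6) commutes with direct sums. So $\pi P_i$ is compact. The composition factors of $P_i/J_l$ are $k_a$ with $a\le i$. So for a module $M$, (6) also gives
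$$\operatorname{Hom}^*(\pi P_i,\pi M)=M(i)\quad\text{if }\operatorname{Ext}^*(k_a,M)=0\text{ for all }a\le i.\tag{7}$$
By (R2), it follows that $\operatorname{Hom}^*(\pi P,\pi P)=B$.

The complexes $\pi K_i$ are exact. By ascending and descending induction, the thick subcategory generated by $\pi P$ contains every $\pi P_i$, and so equals $\operatorname{Perf}$. The $P_i$ generate $D(\mathcal A)$, so $\pi P$ generates $D(\operatorname{QMod}\mathcal A)$. Therefore $\Psi$ is an equivalence of unbounded derived categories, and it matches perfect complexes. The formula for $\Psi^{-1}(\pi M)$ follows from (7).

Finally, $B$ is triangular with $p$ diagonal entries $k$, so its global dimension is less than $p$. Thus its perfect complexes form $D^b(\operatorname{mod}B)$, and
$$\Psi(D^{\le0})\subset D^{\le0},\qquad\Psi(D^{\ge0})\subset D^{\ge1-p}.$$
Taking orthogonals gives $\Psi^{-1}(D^{\ge1})\subset D^{\ge1}$ and $\Psi^{-1}(D^{\le-p})\subset D^{\le-1}$. So both functors preserve each boundedness condition. ∎

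*Remark.* By (7) and (R2), $\operatorname{Hom}^*(\pi P_i,\pi P_j)=\mathcal A(i,j)$ whenever $i<j+p$. The exact complex $\pi K_i$ then exhibits $\pi P_i$ as the right mutation of $\pi P_{i-p}$ through the intermediate objects. So the geometric helix of [ELO, Theorem 8.19] comes out as a consequence.

**Proof of (A).** Return to $\mathcal A=\mathcal A^{m,V}$. By (1), $\operatorname{End}P=\operatorname{End}\mathcal E$, so Proposition 7 gives the derived equivalence. Since $\operatorname{Ext}^{>0}(\mathcal E,\mathcal E)=0$, the functor $-\otimes^L_B\mathcal E$ identifies $D^b(\operatorname{mod}B)$ with $\mathcal T$, and
$$\operatorname{pr}=\operatorname{RHom}(\mathcal E,-)\otimes_B^L\mathcal E.$$
Put $\Phi=\Psi^{-1}(-)\otimes_B^L\mathcal E$.

It remains to identify the double orthogonal. By the Koszul resolution, $\mathcal O_{\mathbb P(W)}\in\mathcal T$ when $\dim W=m$. The subcategory $\mathcal T$ is generated by an exceptional collection, so it equals its own double orthogonal. It thus suffices to prove the following over $\bar k$: if $H=\operatorname{Hom}^*(Y,-)$ or $H=\operatorname{Hom}^*(-,Y)$ kills all these sheaves, then it kills $\mathcal E$.

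We show by induction on $\dim U\ge m$ that $H$ kills $\mathcal O_{\mathbb P(U)}(-j)$ for $U\subset V$ and $0\le j\le\dim U-m$. The case $\dim U=m$ is the hypothesis. Let $0\le j<\dim U-m$. By induction, every nonzero $x\in U^*$ induces an isomorphism between the finite-dimensional spaces $H(\mathcal O_{\mathbb P(U)}(-j-1))$ and $H(\mathcal O_{\mathbb P(U)}(-j))$. Its determinant is a homogeneous polynomial in at least two variables with no nontrivial zero. It therefore has degree zero, so both spaces vanish. Taking $U=V$ finishes the proof. ∎

**End of the proof of (B).** Let $F$ be the exact representation defining $\xi_W$. Then $\operatorname{Ext}^*(k_a,F^*)=\operatorname{Tor}_*(k_a,F)^*=0$ for all $a$. By Proposition 7,
$$\Psi^{-1}\bigl((\xi_W)_*k\bigr)=\operatorname{Hom}(P,F^*)=\bigoplus_{s=0}^r\operatorname{Sym}^sW^*=\operatorname{RHom}(\mathcal E,\mathcal O_{\mathbb P(W)})$$
as $B$-modules. So $(\xi_W)_*k$ is perfect, and $\Phi$ sends it to $\operatorname{pr}(\mathcal O_{\mathbb P(W)})$. If $\dim W=m$, the sheaf already lies in $\mathcal T$. ∎

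This completes the proof of the theorem.

## 6. Complement: morphisms from ordinary Grassmannians

In [ELO], a morphism from a noetherian scheme to NGr(m,V) is defined like an $R$-point, with flat quasi-coherent sheaves in place of flat modules. Its derived inverse image sends $\pi M$ to $M\otimes^L_{\mathcal A}F$.

Here we use one more standard fact, a case of the Borel–Weil theorem and Kempf vanishing that holds in every characteristic [J, II.2 and II.4]. If $Q$ is the universal rank $q$ quotient on a Grassmannian of a vector space $U$, then $R\Gamma(\Lambda^bQ)=\Lambda^bU$ for $0\le b\le q$.

**Proposition 8.** *For $1\le d\le m$ there is a morphism $f_d:\operatorname{Gr}(d,V)\to\operatorname{NGr}(m,V)$ sending $W$ to $\xi_W$. The functor $Lf_d^*$ is fully faithful on $\operatorname{Perf}$, and $Lf_1^*=\Phi$.*

*Proof.* Let $E$ be the tautological subbundle, and consider the block $G(-s)=(\operatorname{Sym}^sE^*)^*$. The construction in Proposition 5 uses only cokernels and duals. It therefore makes sense for coherent sheaves and commutes with taking stalks. It extends $G$ to an exact representation in vector bundles, and this is $f_d$. We have $Lf_d^*\Psi=-\otimes_B^LG$. For $d=1$ we have $G=\mathcal E$, so $Lf_1^*=\Phi$.

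Let $g$ and $h$ be the projections of the flag variety $\operatorname{Fl}(1,d;V)$ to $\operatorname{Gr}(d,V)$ and $\mathbb P(V)$. The inclusion $h^*\mathcal O(-1)\subset g^*E$ induces a morphism of blocks $h^*\mathcal O(-s)\to g^*G(-s)$. For $0\le a,b\le r$, composing with it gives maps
$$\operatorname{Ext}^*(G(-a),G(-b))\to\operatorname{Ext}^*(h^*\mathcal O(-a),g^*G(-b))\leftarrow\operatorname{Ext}^*(\mathcal O(-a),\mathcal O(-b)).$$
They are compatible with the maps from $\mathcal A(-a,-b)$, and the right-hand space equals $\mathcal A(-a,-b)$. So it suffices to show that both are bijective.

The first is bijective because $Rg_*h^*\mathcal O(a)=\operatorname{Sym}^aE^*$.

For the second, $h$ is a Grassmann bundle and $r\le n-d$. So the fact quoted above gives
$$\Lambda^b(V/\mathcal O(-1))\cong Rh_*g^*\Lambda^b(V/E)\qquad(0\le b\le r).$$
Compare the exact sequence
$$0\to G(-b)\to V\otimes G(1-b)\to\cdots\to\Lambda^bV\otimes G(0)\to\Lambda^b(V/E)\to0$$
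from Lemma 4 with its analogue for $d=1$. Induction on $b$ shows that $\mathcal O(-b)\to Rh_*g^*G(-b)$ is an isomorphism. By adjunction, the second map is bijective. ∎

## References

[AZ] M. Artin, J. J. Zhang, *Noncommutative projective schemes*, Adv. Math. 109 (1994), 228–287.

[BF] J. Backelin, R. Fröberg, *Koszul algebras, Veronese subrings and rings with linear resolutions*, Rev. Roumaine Math. Pures Appl. 30 (1985), 85–97.

[BP] A. Bondal, A. Polishchuk, *Homological properties of associative algebras: the method of helices*, Russian Acad. Sci. Izv. Math. 42 (1994), 219–260.

[BV] A. Bondal, M. Van den Bergh, *Generators and representability of functors in commutative and noncommutative geometry*, Mosc. Math. J. 3 (2003), 1–36.

[EFS] D. Eisenbud, G. Fløystad, F.-O. Schreyer, *Sheaf cohomology and free resolutions over exterior algebras*, Trans. Amer. Math. Soc. 355 (2003), 4397–4426.

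[ELO] A. Efimov, V. Lunts, D. Orlov, *Deformation theory of objects in homotopy and derived categories III: abelian categories*, arXiv:math/0702840.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[K1] Y. Kawamata, *Deformations over non-commutative base*, C. R. Math. 362 (2024), 159–169; arXiv:2303.06323.

[K2] Y. Kawamata, *Non-commutative Grassmann variety as a moduli space*, arXiv:2505.17383.

[Ke] B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. 27 (1994), 63–102.

[M] H. Minamoto, *A noncommutative version of Beilinson's theorem*, arXiv:math/0702861.

[Se] C. Serpé, *Resolution of unbounded complexes in Grothendieck categories*, J. Pure Appl. Algebra 177 (2003), 103–112.
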